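\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\PR}{\mathcal P}
\newcommand{\NC}{\mathcal N}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ave}[1]{\langle #1\rangle}

\title[Square-free values of large polynomials: a short proof]
{A short proof of Carmon's theorem on square-free values of large polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Carmon's asymptotic for the number of
square-free values of a polynomial with large coefficients over $\fq[t]$, and
of its short interval versions. A single resultant, evaluated at the derivative
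of the argument, controls both the local densities and the large primes. The
proof also widens the range: for coefficients of degree at most $n$ and
arguments of degree less than $m$, it needs only $m/\log n\to\infty$, in place
of $m\gg\log n\log\log n$.
\end{abstract}

\maketitle

\section{Introduction -- the problems over the integers}

The purpose of this paper is to simplify the proof of a theorem of Carmon
\cite{Carmon}, which counts the square-free values of a polynomial over
$\fq[t]$ whose coefficients may be far larger than its argument. We begin with
the questions about integers that motivate the theorem. The statements, and a
comparison with the original proof, are in section \ref{results sec}.

\subsection{Values of a fixed polynomial}
Given $f\in\Z[x]$, let $\rho(d)$ count its roots modulo $d$. If the conditions
$p^2\nmid f(a)$ behave independently as $p$ runs over all primes, one arrives
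at the following prediction.

\begin{conj}
If $f\in\Z[x]$ is square-free, then the positive integers $a$ with $f(a)$
square-free have density $\prod_p\left(1-\rho(p^2)/p^2\right)$.
\end{conj}

The quadratic case is due to Ricci \cite{Ricci} and the cubic case to Hooley
\cite{Hooley}, and a recent preprint \cite{Quartic} treats irreducible
quartics. Granville \cite{Granville} deduced the general case from the $ABC$
conjecture. The difficulty is to show that $f(a)$ is seldom divisible by the
square of a large prime.

\subsection{Large coefficients and short intervals}
Several other problems call for uniformity in $f$.

\begin{question}
How fast may the coefficients of $f$ grow, relative to the range of $a$, before
the predicted asymptotic fails?
\end{question}

The choice $f(x)=N-x^k$ counts representations of $N$ as a $k$-th power plus a
square-free number, which Estermann \cite{Estermann} did for $k=2$. The choice
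$f(x)=N+x$ counts square-free numbers in an interval $[N,N+H)$. Here Entin
\cite[Appendix]{Carmon} showed that the $ABC$ conjecture gives the asymptotic
for $H>N^\epsilon$.

\section{The function field setting}

\subsection{Square-free values over $\fq[t]$}
Fix a power $q$ of a prime $p$ and an integer $k>0$. Let $A=\fq[t]$, and let
$\PR$ be its set of primes, that is, of monic irreducible polynomials. For
$f\in A[x]$ and non-zero $D\in A$, let $\rho(D)$ be the number of roots of $f$
in $A/(D)$, and put $\|D\|=q^{\deg D}$. We write
$$\delta(P)=\frac{\rho(P^2)}{\|P\|^2},\qquad
c_f=\prod_{P\in\PR}\bigl(1-\delta(P)\bigr).$$
For a fixed polynomial, the analogue of the conjecture is known.

\begin{thm}[Ramsay, Poonen]
If $f\in A[x]$ is fixed and square-free, then the proportion of $a\in A$ of
degree less than $m$ for which $f(a)$ is square-free tends to $c_f$ as
$m\to\infty$.
\end{thm}

Ramsay \cite{Ramsay}, using an idea of Elkies, dealt with constant
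coefficients. The general case is due to Poonen \cite{Poonen}, who substitutes
$x=\sum_{i<p}t^iy_i^p$ and then bounds how often two coprime polynomials in the
$y_i$ take values with a large common prime factor. Lando \cite{Lando} made
this argument quantitative. Carmon \cite{Carmon} made it uniform in $f$ and
combined it with Brun's sieve.

\subsection{Results}\label{results sec}
Each of the next four statements contains the statement with the same number in
\cite{Carmon}. Implied constants depend only on $q$ and $k$.

\begin{thm}\label{main thm}
Let $m$ and $n\ge2$ be integers with $m/\log_qn\to\infty$. Then, uniformly over
square-free $f\in\fq[t,x]$ with $\deg_xf\le k$ and $\deg_tf\le n$,
$$\#\{a\in A:\deg a<m,\ f(a)\text{ square-free}\}=c_fq^m(1+o(1)).$$
\end{thm}

Carmon assumes that $m\to\infty$ and $m\ge C\log_qn\log_q\log_qn$ for a
suitable constant $C$. This implies our hypothesis for every $C>0$, since it
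gives $m/\log_qn\ge\min(m/T,\,C\log_qT)$ for each $T>1$.

\begin{cor}
Let $N\in A$ have degree $n\to\infty$, and if $p\mid k$ assume that $N$ is not
a $p$-th power. Put $f=N-x^k$. The number of ways to write $N=a^k+r$ with
$\deg a<n/k$ and $r$ square-free is $c_fq^{\lceil n/k\rceil}(1+o(1))$.
\end{cor}

This is the case $m=\lceil n/k\rceil$ of the theorem. To see that $f$ is
square-free, note that one of its partial derivatives $N'$ and $-kx^{k-1}$ is
non-zero, and is then coprime to $f$.

We turn to the short intervals $I(N,m)=\{N+a:a\in A,\ \deg a<m\}$.

\begin{thm}\label{short thm}
Fix a square-free $f\in\fq[t,x]$ with $\deg_xf\le k$. Let $m$ and $n\ge2$ be
integers with $m-p(\log_qn-\log_q\log_qn)\to\infty$. Then, uniformly over
$N\in A$ with $\deg N\le n$,
$$\#\{a\in I(N,m):f(a)\text{ square-free}\}=c_fq^m(1+o(1)).$$
\end{thm}

The polynomial and the interval may also vary together.

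\begin{thm}\label{unif thm}
Let $m$ and $n_1,n_2\ge2$ be integers with $m/\log_qn_1\to\infty$ and
$$m-p(\log_qn_2-\log_q\log_qn_2+k\log_q\log_qn_1)\to\infty.$$
Then, uniformly over square-free $f\in\fq[t,x]$ with $\deg_xf\le k$,
$\deg_tf\le n_1$, and over $N\in A$ with $\deg N\le n_2$,
$$\#\{a\in I(N,m):f(a)\text{ square-free}\}=c_fq^m(1+o(1)).$$
\end{thm}

In \cite{Carmon} the first condition again has an extra factor
$\log_q\log_qn_1$, and the second has $2k$ in place of $k$.

Our proof rests on the implication
$$P^2\mid f(a)\ \Longrightarrow\ P\mid R(a'),\qquad
R(y)=\Res_x(f,\,f_t+yf_x),$$
where $a'=da/dt$ and subscripts denote partial derivatives. In characteristic
$p$, each derivative is shared by about $q^{m/p}$ arguments. For all of them,
the offending primes divide the one polynomial $R(a')$, and each large prime
spoils at most $k$ of them. This count replaces Poonen's substitution, the two
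lemmas of his that accompany it, and the three multivariate counting
propositions of \cite[\S3.4]{Carmon} with their inductions. The same $R$ bounds
$\rho(P^2)$, so we need neither Hensel's lemma nor a splitting of $f$ into
separable and inseparable parts.

Several ingredients are borrowed. The division into three ranges of primes, the
treatment of the middle range and the bound $\delta(P)\le k/\|P\|$ are as in
\cite{Carmon}. For the single polynomial $f(x)=x$, Kumchev, McNew and Park
\cite[\S2.2]{KMP} already simplified Carmon's argument by grouping polynomials
according to their derivative; see also Bazlov \cite{Bazlov}. Sawin and
Shusterman \cite{SS}, building on Conrad, Conrad and Gross \cite{CCG}, use this
grouping and the pair $f$, $f_t+yf_x$, together with its resultant, to study
M\"obius sums. Our contribution is to observe that this resultant carries the
argument of \cite{KMP} over to every square-free $f$, uniformly, and gives the
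local estimates as well. For the small primes we use the Brun--Hooley sieve
\cite{HooleySieve,FH}, proving the little of it that we need. This is what
removes the factor $\log\log n$.

\section{Proof of the main theorem}\label{proof sec}

Let $f,m,n$ be as in Theorem \ref{main thm}. It costs nothing to work in an
arbitrary interval $I=I(N,m)$, where $\deg N\le n_2$ and $n_2\ge0$. Let $\NC$
be the set of $a\in I$ with $f(a)$ square-free. We shall prove that
\begin{equation}\label{master}
\#\NC=c_fq^m(1+o(1))+O\Bigl(\frac{n_2}{m}\,q^{m-m/p}\Bigr),
\end{equation}
uniformly in $f$ and $N$. Theorem \ref{main thm} is the case $N=0$, $n_2=0$.

If $\delta(P)=1$ for some $P$, then $c_f=0$, no value of $f$ is square-free,
and all our statements are trivial. So assume from now on that $\delta(P)<1$
for all $P$. Define
\begin{align*}
\NC'&=\{a\in I: P^2\nmid f(a)\text{ for all $P$ with }\deg P\le m/16\},\\
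\NC''&=\{a\in I: P^2\mid f(a)\text{ for some $P$ with }m/16<\deg P\le m/2\},\\
\NC'''&=\{a\in I: P^2\mid f(a)\text{ for some $P$ with }\deg P>m/2\},
\end{align*}
so that
\begin{equation}\label{split}
0\le\#\NC'-\#\NC\le\#\NC''+\#\NC'''.
\end{equation}

We use three standard facts. There are at most $q^d/d$ primes of degree $d$.
The interval $I$ is exactly equidistributed modulo any non-zero polynomial of
degree at most $m$. Finally, for $P\in\PR$ and $a\in A$,
\begin{equation}\label{deriv}
P^2\mid a\iff P\mid a\ \text{ and }\ P\mid a',
\end{equation}
because $(Pb)'\equiv P'b\pmod P$ and $P\nmid P'$. Applied to a difference,
\eqref{deriv} shows that \emph{the residues of $a$ and $a'$ modulo $P$
determine $a$ modulo $P^2$.}

\subsection{The resultant and the singular sum}

\begin{lem}\label{res lem}
There is a non-zero $R\in A[y]$, with $\deg_yR\le k$ and $\deg_tR\le2kn$, such
that for every prime $P$, the solutions $a\in A$ of $P^2\mid f(a)$
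\begin{enumerate}
\item[(i)] lie in at most $k$ residue classes modulo $P$, and
\item[(ii)] satisfy $P\mid R(a')$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $P$, a solution is a root of $f$ if $P\nmid f$, and of $f/P$ if
$P\mid f$. Since $P^2\nmid f$, the polynomial in question is non-zero modulo
$P$. This proves (i).

If $\deg_xf=0$ there are no solutions, and we take $R=1$. Otherwise put
$h=f_t+yf_x$. We claim that $f$ and $h$ are coprime in $\fq[t,x,y]$. A common
irreducible factor $\pi$ does not involve $y$, so it divides both $f_t$ and
$f_x$. As $\pi^2\nmid f$, the product rule gives $\pi\mid\pi_t$ and
$\pi\mid\pi_x$, whence $\pi_t=\pi_x=0$ by comparing degrees. But then
$\pi\in\fq[t^p,x^p]$ is a $p$-th power, which is absurd.

Hence $R=\Res_x(f,h)$ is non-zero. The Sylvester matrix has at most $2k$ rows,
its entries have $t$-degree at most $n$, and $y$ occurs, linearly, in at most
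$k$ rows. This gives the degree bounds. By the chain rule,
$(f(a))'=h(a,a')$. So if $P^2\mid f(a)$, then both $f$ and $h$ vanish modulo
$P$ at $(x,y)=(a,a')$. So does $R$, which lies in the ideal $(f,h)$ of
$A[x,y]$.
\end{proof}

For real $z\ge0$, let $S(z)=\sum_{\deg P>z}\delta(P)$ be the tail of the
singular sum.

\begin{lem}\label{sing lem}
For every integer $d\ge1$, real $z\ge0$ and set $\mathcal Q\subseteq\PR$,
\begin{gather}
\sum_{\deg P=d}\delta(P)\le\frac kd,\qquad S(z)\ll nq^{-z},\label{sums}\\
\prod_{P\in\mathcal Q}(1-\delta(P))\gg
\exp\Bigl(-\sum_{P\in\mathcal Q}\delta(P)\Bigr),\qquad
c_f\gg(\log_qn)^{-k}.\label{prods}
\end{gather}
\end{lem}

\begin{proof}
Part (i) of Lemma \ref{res lem} gives $\delta(P)\le k/\|P\|$, and hence the
first bound. If $R$ is non-zero modulo $P$, then (i) and (ii) leave at most $k$
choices for each of $a$ and $a'$ modulo $P$, so $\rho(P^2)\le k^2$. The
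remaining primes all divide one non-zero coefficient of $R$, so there are at
most $2kn$ of them. Thus
$$S(z)\le\sum_{d>z}k^2q^{-d}+2kn\cdot kq^{-z}\ll nq^{-z}.$$

Next, $1-\delta(P)\ge\max(\|P\|^{-2},\,1-k/\|P\|)\ge(2k)^{-2}$, so that
$\ln(1-\delta(P))=-\delta(P)+O(\delta(P)^2)$. Since
$\sum_P\delta(P)^2\le k^2\sum_P\|P\|^{-2}\le k^2$, the third bound follows. The
fourth follows from the third, because by \eqref{sums}
\[
\sum_{P}\delta(P)\le\sum_{d\le\log_qn}\frac kd+S(\log_qn)
\le k\ln\log_qn+O(1).\qedhere
\]
\end{proof}

In particular $c_f\gg1/n$. Our hypothesis on $m$ gives
$n^2q^{-\epsilon m}\to0$ for each fixed $\epsilon>0$, and therefore
\begin{equation}\label{tail}
S(\epsilon m)\ll nq^{-\epsilon m}=o(c_f).
\end{equation}

\subsection{Bounding $\NC''$: Medium primes}
When $\deg P\le m/2$, exactly $\delta(P)q^m$ elements of $I$ satisfy
$P^2\mid f(a)$. So by \eqref{tail},
\begin{equation}\label{medium}
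\#\NC''\le q^mS(m/16)=o(c_fq^m).
\end{equation}

\subsection{Estimating $\NC'$: Small primes}
Partition the primes of degree at most $m/16$ into the (possibly empty) blocks
$$\PR_j=\{P\in\PR: m/2^{j+4}<\deg P\le m/2^{j+3}\},\qquad 1\le j\le m.$$
Let $\omega_j(a)$ be the number of $P\in\PR_j$ with $P^2\mid f(a)$, and define
the following functions of $a$:
$$X_j=\mathbf 1_{\omega_j=0},\qquad U_j=\binom{\omega_j-1}{2j},\qquad
E_j=\binom{\omega_j}{2j}.$$
If $\omega_j=0$, then $X_j=U_j=1$ and $E_j=0$. Otherwise $X_j=0\le U_j\le E_j$.
In both cases $0\le X_j\le U_j\le X_j+E_j$. Replacing the factors $U_j$ by
$X_j$ one at a time, we find that
\begin{equation}\label{BH}
\prod_jU_j-\sum_jE_j\prod_{i\ne j}U_i\ \le\ \prod_jX_j\ \le\ \prod_jU_j.
\end{equation}
On $I$, the middle term is the indicator function of $\NC'$.

Both $U_j$ and $E_j$ are polynomials of degree $2j$ in $\omega_j$. So the outer
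terms of \eqref{BH} are linear combinations of indicators of conditions
$D^2\mid f(a)$, where $D$ is a product of distinct primes, at most $2j$ of them
from each $\PR_j$. For such $D$,
$$\deg D^2\le2\sum_{j\ge1}2j\cdot\frac m{2^{j+3}}=m.$$
The outer terms therefore have the same mean over $I$ as over a complete system
of residues modulo $\prod_{\deg P\le m/16}P^2$. Write $\ave{\,\cdot\,}$ for the
latter mean, under which the conditions $P^2\mid f(a)$ are independent by the
Chinese Remainder Theorem. Put
$$V=\prod_j\ave{X_j}=\prod_{\deg P\le m/16}(1-\delta(P)),\qquad
\eta=\sum_j\frac{\ave{E_j}}{\ave{X_j}}.$$
From \eqref{BH} and $\ave{X_j}\le\ave{U_j}\le\ave{X_j}+\ave{E_j}$ we obtain
\begin{equation}\label{sandwich}
(1-\eta)\prod_j\ave{U_j}\le\frac{\#\NC'}{q^m}\le\prod_j\ave{U_j},\qquad
V\le\prod_j\ave{U_j}\le e^\eta V.
\end{equation}

We claim that $\eta\to0$. Let $S_j=\sum_{P\in\PR_j}\delta(P)$. As
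$\sum_{z<d\le2z}1/d\le1$ for all $z>0$, \eqref{sums} gives $S_j\le k$, and then
\eqref{prods} gives $\ave{X_j}\gg1$. Moreover $\ave{E_j}$ is the elementary
symmetric polynomial of degree $2j$ in the numbers $\delta(P)$, $P\in\PR_j$, so
it is at most $S_j^{2j}/(2j)!$. Hence
$$\eta\ll\sum_j\frac{S_j^{2j}}{(2j)!}.$$
This sum is dominated termwise by the convergent series $\sum_jk^{2j}/(2j)!$,
and for each fixed $j$ we have $S_j\le S(m/2^{j+4})\to0$ by \eqref{tail}. The
claim follows.

Finally, $V(1-S(m/16))\le c_f\le V$, so $V=c_f(1+o(1))$. Now \eqref{sandwich}
yields
\begin{equation}\label{small}
\#\NC'=c_fq^m(1+o(1)).
\end{equation}

\subsection{Bounding $\NC'''$: Large primes}
Let $m_p=\lceil m/p\rceil$. On polynomials of degree less than $m$, the kernel
of differentiation is spanned by the $m_p$ monomials $t^{pi}$ with $pi<m$. Thus
$I$ is a disjoint union of $q^{m-m_p}$ classes $I_b=\{a\in I:a'=b\}$, each of
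size $q^{m_p}$. At most $k$ of these classes have $R(b)=0$.

Consider any other class $I_b$. If $a\in I_b$ and $P^2\mid f(a)$, then by Lemma
\ref{res lem}(ii), $P$ divides the non-zero polynomial $R(b)$, whose degree is
at most $2kn+k(m+n_2)$. This leaves at most $4k(n+m+n_2)/m$ possible primes $P$
of degree greater than $m/2$. For such a $P$, two elements of $I_b$ that are
congruent modulo $P$ are congruent modulo $P^2$ by \eqref{deriv}, and are
therefore equal, since $\deg P^2>m$. So by Lemma \ref{res lem}(i), each such
$P$ accounts for at most $k$ elements of $I_b$.

Summing over all classes, and using $m/p\le m_p\le m-m/p+1$, we get
\begin{equation}\label{large}
\#\NC'''\le kq^{m_p}+4k^2\,\frac{n+m+n_2}{m}\,q^{m-m_p}
\ll\Bigl(n+\frac{n_2}m\Bigr)q^{m-m/p}.
\end{equation}
By \eqref{tail} with $\epsilon=1/p$, we have $nq^{m-m/p}=o(c_fq^m)$. Inserting
\eqref{medium}, \eqref{small} and \eqref{large} into \eqref{split} proves
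\eqref{master}, and with it Theorem \ref{main thm}. \qed

\section{Proof of Theorems \ref{short thm} and \ref{unif thm}}

\subsection{Proof of Theorem \ref{short thm}}
This is the special case of Theorem \ref{unif thm} in which $n_2=n$ and
$n_1=\max(2,\deg_tf)$ is constant. Indeed, the hypothesis is then equivalent to
the second condition of that theorem. Since $\log_qn>\log_q\log_qn$, it also
forces $m\to\infty$, which is the first condition. \qed

\subsection{Proof of Theorem \ref{unif thm}}
By the first condition, \eqref{master} holds with $n=n_1$. The second condition
says that
$$W=\frac{q^{m/p}\log_qn_2}{n_2(\log_qn_1)^k}\to\infty.$$
In particular $q^{m/p}\gg n_2/\log_qn_2\gg\sqrt{n_2}$, so $\log_qn_2\ll m$.
Hence, by \eqref{prods},
$$\frac{n_2}m\,q^{-m/p}=\frac{\log_qn_2}{m}\cdot\frac{(\log_qn_1)^{-k}}{W}
\ll\frac{c_f}W,$$
and the last term of \eqref{master} is $o(c_fq^m)$. \qed

\begin{remark}
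Theorem \ref{main thm} does not extend to $m\sim\log_qn$. Let $f=Qx$, where $Q$
is the product of all primes of degree less than $m$, so that $n=\deg Q$ lies
between $q^{m-1}$ and $q^m$. Among the $a$ of degree less than $m$, exactly the
$q-1$ non-zero constants give square-free values, whereas $c_fq^m\gg q^m/m$ by
\eqref{prods}.
\end{remark}

\end{document}
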